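\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\act}{\mathcal{A}}
\newcommand{\strat}{\mathcal{X}}
\newcommand{\filter}{\mathcal{F}}
\newcommand{\nbd}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Penalty-regulated learning in potential games]
{Penalty-regulated learning in potential games:\\
point convergence and a sharp discounting threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The payoff-based learning algorithm of Coucheney, Gaujal and Mertikopoulos is known to approach a connected set of quantal response equilibria in potential games. For the Gibbs penalty, we show that it converges almost surely to a single point, because every finite game has finitely many logit equilibria at every rationality level. We then let the discount rate $T_n$ tend to zero slowly and show that the algorithm still converges to a single point. For payoffs in $[0,1]$ and step sizes of order $n^{-r}$, $0<r<1$, the limit is a Nash equilibrium in every potential game if and only if $\sum_n e^{-b/T_n}=\infty$ for all $b<1$. For $T_n=c/\log n$, this means $c\geq1$. With one additional term in the update rule, the players converge almost surely to a pure Nash equilibrium in every finite potential game, without any genericity assumption.
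\end{abstract}

\maketitle

\section{Introduction}

In a potential game, a single function describes the incentives of all players, so one expects simple learning rules to reach an equilibrium. The question is most delicate for \emph{payoff-based} rules, where each player sees only a noisy version of the payoff that she has just received.

Coucheney, Gaujal and Mertikopoulos \cite{CGM} obtained such a rule by adding a penalty term, weighted by a discount rate $T>0$, to the reinforcement scheme of Sastry, Phansalkar and Thathachar \cite{SPT}. Their main result \cite[Theorem 4.4]{CGM} says that, in a potential game, the players' mixed strategies converge almost surely to a connected set of quantal response equilibria. It leaves open whether the strategies have a limit, and the equilibria in question are only approximately Nash. Setting $T=0$ does not help. Lamberton, Pag\`es and Tarr\`es \cite{LPT} showed that, with step sizes $n^{-r}$, $0<r<1$, even a single player may then settle on the worse of two actions.

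Related convergence results come with restrictions of their own. H\'eliou, Cohen and Mertikopoulos \cite{HCM} obtain almost sure convergence to a Nash equilibrium for exponential weights with vanishing exploration, in \emph{generic} potential games. The actor-critic process of Leslie and Collins \cite{LC} and the schemes of Mertikopoulos, Hsieh and Cevher \cite{MHC} converge to \emph{sets} of equilibria, while the bounds of Dong, Wang and Yu \cite{DWY} concern the time average of the equilibrium gap. Point convergence of stochastic gradient methods can be derived from the \L ojasiewicz inequality, but the theorem of Dereich and Kassing \cite{DK} requires a fixed objective and $r>2/3$. Pure equilibria can also be found by search procedures of a different kind, either with high probability, as in Marden et al.\ \cite{MYAS}, or almost surely by means of synchronized exploration phases and tolerances adapted to the game, as in Arslan and Y\"uksel \cite{AY}.

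We study the algorithm of \cite{CGM} with the Gibbs penalty, in arbitrary finite potential games. Our first contribution is static: \emph{every finite game has finitely many logit equilibria at every rationality level} (Theorem \ref{thm.finite}). To our knowledge, this had not been established without genericity or contraction assumptions. It implies that, for constant $T$, the algorithm converges to a single point under the usual summability conditions on the step sizes (Theorem \ref{thm.constant}).

Our second and main contribution concerns a slowly vanishing discount rate $T_n$, with step sizes of order $n^{-r}$ for any $r\in(0,1)$:
\begin{enumerate}
\item The mixed strategies converge almost surely to a single point, which lies in a finite set determined by the game (Theorem \ref{thm.point}).
\item For payoffs in $[0,1]$, the limit is a Nash equilibrium in all potential games if and only if $\sum_n e^{-b/T_n}=\infty$ for every $b<1$ (Theorem \ref{thm.threshold}).
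\item Under this condition and for positive payoffs, the limit is a strict equilibrium in almost every potential game. After adding one term of order $\sqrt{T_n}$ to the update, it is a pure equilibrium in \emph{every} potential game (Theorem \ref{thm.pure}).
\end{enumerate}
In particular, the single schedule $T_n\sim1/\log n$ serves all games. The criterion in (2) resembles Hajek's criterion for simulated annealing \cite{Hajek}.

Finiteness follows from Ax's theorem on functional transcendence \cite{Ax}. The same way of excluding curves of critical points was used in 2026 for Gaussian mixtures, by Wang (see the account in \cite{Okuno}), Okuno \cite{Okuno}, and Am\'endola and Rodriguez \cite{AR}. For $T_n\to0$ we need a version that is polynomial in $T$ and holds up to the boundary of the strategy space. We derive it with the multiplicity method of Binyamini and Novikov \cite{BN}.

\subsection{Outline}
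Section \ref{sec.scheme} presents the algorithm and its Lyapunov function. Section \ref{sec.rest} studies the exact and approximate rest points of the mean dynamics in arbitrary finite games. Section \ref{sec.learning} contains the convergence theorems.

\subsection{Notation}
Players are indexed by $k,\ell$ and their actions by $\alpha,\beta$. We abbreviate a pair $(k,\alpha)$ by a single index $a$, and $A$ is the number of such pairs. Distances and diameters refer to the supremum norm $\|\cdot\|$, and $|\cdot|$ is the Euclidean norm. The positive constants $c,C$ may change from line to line. They may depend on the game and on the parameter sequences, but not on $n$ or on the sample path. A quantity is \emph{negligible} if it is $O(n^{-c})$ for some $c>0$.

A set or function is \emph{definable} if it is first-order definable in the real field with exponentiation. This structure is o-minimal \cite{Wilkie}, and we use the following standard consequences \cite{vdD}: cell decomposition, definable choice, the uniform bound on the sizes of the finite members of a definable family, and the fact that a definable function on $(0,T_0)$ is $C^1$ near $0$ and has a limit in $[-\infty,\infty]$ at $0$.

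\subsection{Games and equilibria}
A finite game has players $k=1,\dots,N$, finite action sets $\act_k$, and payoffs $u_k\colon\act=\prod_k\act_k\to\R$. The payoffs are extended multilinearly to $\strat=\prod_k\Delta(\act_k)$, whose relative interior is $\strat^\circ$. We write $u_{k\alpha}(x)=u_k(\alpha;x_{-k})$. A \emph{restriction} of the game is obtained by deleting some actions.

A profile $q$ is a \emph{Nash equilibrium} if $u_{k\alpha}(q)\leq u_k(q)$ for all $k,\alpha$. It is \emph{pure} if it is a vertex of $\strat$, and \emph{strict} if, in addition, every unilateral deviation is strictly worse. It is a \emph{logit equilibrium} with rationality level $1/T$ if $q_{k\alpha}$ is proportional to $\exp(u_{k\alpha}(q)/T)$ for each $k$ \cite{MP}. The game is a \emph{potential game} \cite{MS} if there is a multilinear function $U$ with
\[
u_{k\alpha}(x)-u_{k\beta}(x)=U(\alpha;x_{-k})-U(\beta;x_{-k})
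\qquad\text{for all }k,\alpha,\beta,x .
\]

\section{The learning scheme and its mean dynamics}
\label{sec.scheme}

\subsection{The update rule}
Play starts from a profile $X(0)\in\strat^\circ$. At stage $n+1$, each player $k$ draws an action $\alpha_k(n+1)$ from $X_k(n)$, independently of the others given the history $\filter_n$. She then observes a number $\hat u_k(n+1)\in[0,1]$ such that
\[
\ex[\hat u_k(n+1)\mid\filter_n,\alpha(n+1)]=u_k(\alpha(n+1)).
\]
In particular, whenever the algorithm is discussed, payoffs lie in $[0,1]$. The update is
\begin{equation}
\label{eq.alg}
\tag{PL}
\begin{aligned}
X_{k\alpha}\leftarrow X_{k\alpha}+\gamma_n\Big[&(\one\{\alpha_k=\alpha\}-X_{k\alpha})\,\hat u_k\\
&-T_nX_{k\alpha}\Big(\log X_{k\alpha}-\sum\nolimits_\beta X_{k\beta}\log X_{k\beta}\Big)\\
&+\kappa\sqrt{T_n}\,X_{k\alpha}\big(X_{k\alpha}-|X_k|^2\big)\Big].
\end{aligned}
\end{equation}
The step sizes $\gamma_n$ and the discount rates $T_n$ are positive, bounded and deterministic, and $\kappa\in\{0,1\}$. For $\kappa=0$ and constant $T_n$, this is Algorithm 2 of \cite{CGM} with the Gibbs kernel. The term with $\kappa=1$ gives a small bonus to the actions that a player already favors. It is needed only to obtain pure limits in degenerate games.

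Put $\eps_n=T_n\log A+\kappa\sqrt{T_n}$. We assume throughout that $\gamma_n(1+\eps_n)\leq1/2$. The update preserves $\sum_\alpha X_{k\alpha}=1$, and
\begin{equation}
\label{eq.ratio}
\frac{X_{k\alpha}(n+1)}{X_{k\alpha}(n)}
=1+\gamma_n\Big[\frac{\one\{\alpha_k=\alpha\}}{X_{k\alpha}(n)}\,\hat u_k-\hat u_k+T_n\log\frac1{X_{k\alpha}(n)}+e\Big]
\end{equation}
with $|e|\leq\eps_n$. Hence $X(n)\in\strat^\circ$ for all $n$. Writing $\Delta X=X(n+1)-X(n)$, we have
\begin{equation}
\label{eq.basic}
X_a(n+1)\geq\tfrac12X_a(n),\quad
\|\Delta X\|\leq C\gamma_n,\quad
\ex[(\Delta X_a)^2\mid\filter_n]\leq C\gamma_n^2X_a(n).
\end{equation}

We consider the following conditions on the parameters:
\begin{enumerate}
\item[(A1)] $\sum_n\gamma_n=\infty$ and $\sum_n\gamma_n^2<\infty$.
\item[(A2)] $cn^{-r}\leq\gamma_n\leq Cn^{-r}$ for $n\geq1$, with $r\in(0,1)$.
\item[(A3)] $T_n\to0$, $T_n=n^{-o(1)}$, and $T_{n+1}-T_n=O(1/n)$.
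\end{enumerate}
Condition (A1) is used for constant discounting, and (A2)--(A3) for vanishing discounting. Under (A3), a negligible quantity is $o(T_n^p)$ for every $p$.

\subsection{Free energy and dissipation}
For $T\geq0$ and $x\in\strat^\circ$, let
\[
w_{k\alpha}=u_{k\alpha}(x)+\kappa\sqrt T\,x_{k\alpha}-T\log x_{k\alpha},
\qquad
g_{k\alpha}=w_{k\alpha}-\sum\nolimits_\beta x_{k\beta}w_{k\beta},
\]
and let $f_T(x)=(x_ag_a)_a$. Then \eqref{eq.alg} reads
\begin{equation}
\label{eq.SA}
X(n+1)=X(n)+\gamma_n\big[f_{T_n}(X(n))+\xi(n+1)\big],
\end{equation}
where $\xi$ is a bounded martingale difference sequence. Define the \emph{dissipation}
\begin{equation}
\label{eq.D}
D_T(x)=\sum_ax_ag_a^2=\sum_k\sum_{\alpha<\beta}x_{k\alpha}x_{k\beta}(w_{k\alpha}-w_{k\beta})^2
\end{equation}
and, in a potential game, the \emph{free energy}
\[
F_T(x)=P_T(x)-T\sum_ax_a\log x_a,
\qquad
P_T(x)=U(x)+\tfrac12\kappa\sqrt T\,|x|^2 .
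\]
Both extend to $\strat$. They are definable, and they are $\frac12$-H\"older jointly in $(T,x)$ for bounded $T$. For $\kappa=0$ and $T>0$, the zeros of $D_T$ are the logit equilibria of the restrictions of the game. The zeros of $D_0$ are the profiles at which every player is indifferent among the actions that she uses. Since the components of $f_T$ sum to zero for each player, the potential property gives $\nabla F_T\cdot f_T=D_T$, as in \cite{CGM}.

\begin{lemma}
\label{lem.taylor}
Let $\Gamma$ be $C^2$ on $(0,\infty)^A$, with $|\partial_a\partial_{a'}\Gamma(x)|\leq K/\sqrt{x_ax_{a'}}$ on $\strat^\circ$. Then
\[
\ex[\Gamma(X(n+1))-\Gamma(X(n))\mid\filter_n]
=\gamma_n(\nabla\Gamma\cdot f_{T_n})(X(n))+O(K\gamma_n^2).
\]
\end{lemma}

\begin{proof}
On the segment from $X(n)$ to $X(n+1)$, each coordinate is at least $X_a(n)/2$. The Taylor remainder is therefore at most $CK\sum_a(\Delta X_a)^2/X_a(n)$, and \eqref{eq.basic} applies.
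\end{proof}

Write $F(n)=F_{T_n}(X(n))$ and $D(n)=D_{T_n}(X(n))$. Lemma \ref{lem.taylor} gives
\begin{equation}
\label{eq.energy}
F(n+1)-F(n)=\gamma_nD(n)+\omega_{n+1}+O\big(\gamma_n^2+|\sqrt{T_{n+1}}-\sqrt{T_n}|\big),
\end{equation}
where $\omega$ is a martingale difference sequence. The modulus of continuity of $s\log s$ shows that $|\omega_{n+1}|\leq C\gamma_n\log(1/\gamma_n)$.

\section{Rest points of the mean dynamics}
\label{sec.rest}

In this section the game is an arbitrary finite game.

\subsection{Finiteness of logit equilibria}
Label one action of each player by $0$, and let $d=A-N$. For $z\in\R^d$, with the convention $z_{k0}=0$, let $Q(z)$ be the profile with $Q_{k\alpha}(z)$ proportional to $e^{z_{k\alpha}}$. For $\alpha\neq0$, put
\[
V_{k\alpha}(x,S)=u_{k\alpha}(x)-u_{k0}(x)+S(x_{k\alpha}-x_{k0}),
\qquad
\Psi(z)=V(Q(z),S)-Tz .
\]
If $S=\kappa\sqrt T$, then $\Psi_{k\alpha}(z)$ is the value of $w_{k\alpha}-w_{k0}$ at $Q(z)$.

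Let $\mathcal P$ be the complex affine space of triples $p=(x,S,T)\in\C^{A+2}$ with $\sum_\alpha x_{k\alpha}=1$ for all $k$. For $p\in\mathcal P$ and small $\zeta\in\C^d$, again with $\zeta_{k0}=0$, define
\[
x^\zeta_{k\alpha}=\frac{x_{k\alpha}e^{\zeta_{k\alpha}}}{\sum_\beta x_{k\beta}e^{\zeta_{k\beta}}},
\qquad
\Phi_p(\zeta)=V(x^\zeta,S)-V(x,S)-T\zeta .
\]
The Taylor coefficients of $\Phi_p$ at $0$ are polynomials in $p$. If $x=Q(z)$, then $\Phi_p(\zeta)=\Psi(z+\zeta)-\Psi(z)$.

We use Ax's theorem \cite{Ax} in the following form: \emph{if $s\geq1$ and $y_1,\dots,y_s\in t\,\C[[t]]$ are linearly independent over $\mathbb Q$, then $\C(y_1,\dots,y_s,e^{y_1},\dots,e^{y_s})$ has transcendence degree at least $s+1$ over $\C$.}

\begin{lemma}
\label{lem.isolated}
If $p\in\mathcal P$ and $T\neq0$, then $0$ is an isolated zero of $\Phi_p$ in $\C^d$.
\end{lemma}

\begin{proof}
Otherwise the zero set contains a nonconstant holomorphic arc $\zeta(t)$ with $\zeta(0)=0$. For each $k$, choose $\beta_k$ with $x_{k\beta_k}\neq0$. Whenever $x_{k\alpha}\neq0$, put $y_{k\alpha}(t)=\zeta_{k\alpha}(t)-\zeta_{k\beta_k}(t)$. Let $\mathbb K$ be the field generated over $\C$ by the functions $e^{y_{k\alpha}}$. It contains the coordinates of $x^{\zeta(t)}$. Since $T\zeta=V(x^\zeta,S)-V(x,S)$ and $V$ is polynomial, it also contains every $y_{k\alpha}$.

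Suppose that the $y_{k\alpha}$ are not all zero, and choose among them a basis $y_1,\dots,y_s$ of their rational span. Then $\mathbb K$ is algebraic over $\C(e^{y_1},\dots,e^{y_s})$, so its transcendence degree is at most $s$. This contradicts Ax's theorem. Thus all the $y_{k\alpha}$ vanish. It follows that $x^{\zeta(t)}=x$ and $T\zeta(t)=0$, a contradiction.
\end{proof}

\begin{theorem}
\label{thm.finite}
For every finite game and every $T>0$, there are finitely many logit equilibria with rationality level $1/T$. Their number is bounded in terms of the numbers of players and actions alone.
\end{theorem}

\begin{proof}
These equilibria correspond to the zeros of $\Psi$ for $S=0$. The zeros form a compact set because $V$ is bounded on $\strat$, and they are isolated by Lemma \ref{lem.isolated}. The uniform bound follows because the equilibrium sets form a definable family indexed by $(u,T)$.
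\end{proof}

\begin{remark}
\label{rem.kernels}
Theorem \ref{thm.finite} does not hold for all the penalties allowed in \cite{CGM}. Consider the $2\times2$ game in which both players get $1$ if their actions match and $0$ otherwise. Take a penalty kernel whose second derivative is smooth, positive, equal to $1/s$ near $0$, and equal to $1$ on $[\frac14,\frac34]$. For $T=1$, every profile $x_1=x_2=(s,1-s)$ with $s\in[\frac14,\frac34]$ is a quantal response equilibrium.
\end{remark}

\subsection{Approximate rest points}
We next show that a path of approximate rest points cannot go far. The proof of the first lemma adapts the argument of \cite{BN} to the family $\Phi_p$.

\begin{lemma}
\label{lem.score}
There are $\eps_*>0$ and an integer $M_1\geq1$ with the following property. Let $0<\eps\leq\eps_*$, $\eps\leq T\leq1$ and $0\leq S\leq1$. Then every continuous path in $\R^d$ that reaches distance $\eps$ from its starting point contains a point at which $\|\Psi\|\geq\eps^{M_1}$.
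\end{lemma}

\begin{proof}
We may assume $d\geq1$. Let $\mathfrak m$ be the maximal ideal of $\C[[\zeta]]$, and let $I_p$ be the ideal generated by the components of $\Phi_p$. For $\mu\geq1$, put $J_\mu=\C[[\zeta]]/\mathfrak m^{\mu+1}$ and consider the linear map
\[
L_\mu(p)\colon J_\mu^d\to J_\mu,
\qquad
(h_1,\dots,h_d)\mapsto\sum\nolimits_jh_j\Phi_{p,j}.
\]
Its matrix is polynomial in $p$, and its corank is $\dim\C[[\zeta]]/(I_p+\mathfrak m^{\mu+1})$. This dimension is $1$ for $\mu=0$. By Nakayama's lemma, it increases strictly with $\mu$ until it equals $\dim\C[[\zeta]]/I_p$. Hence
\[
\mathcal V_\mu:=\{p:\operatorname{corank}L_\mu(p)>\mu\}=\{p:\dim\C[[\zeta]]/I_p>\mu\}.
\]
The $\mathcal V_\mu$ thus form a decreasing sequence of algebraic sets, which must stabilize. An isolated zero has finite multiplicity, so Lemma \ref{lem.isolated} gives a $\mu$ with $\mathcal V_\mu\subseteq\{T=0\}$.

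Fix this $\mu$, and let $\nu=\dim J_\mu-\mu$. By the Nullstellensatz, some power $T^{M_0}$ lies in the ideal generated by the $\nu\times\nu$ minors of $L_\mu(p)$. Now restrict $p$ to the compact set $\strat\times[0,1]^2$, on which $L_\mu(p)$ is real and bounded. Some minor has absolute value at least $cT^{M_0}$. Therefore the $\nu$-th singular value of $L_\mu(p)$ is at least $cT^{M_0}$.

The span of the first $\nu$ left singular vectors has codimension $\mu$. For each coordinate $\zeta_i$, it therefore contains a real polynomial $\pi_i(\zeta_i)$ of degree at most $\mu$ with coefficient vector of norm $1$. This polynomial has a preimage of norm at most $CT^{-M_0}$. The derivatives of $\Phi_p$ of order at most $\mu+1$ are uniformly bounded for real $\|\zeta\|\leq1$. For such $\zeta$, Taylor's formula gives
\begin{equation}
\label{eq.poly}
|\pi_i(\zeta_i)|\leq CT^{-M_0}\big(\|\Phi_p(\zeta)\|+\|\zeta\|^{\mu+1}\big).
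\end{equation}

Let the path start at $z$, take $x=Q(z)$, and stop the path when its displacement $\zeta$ first has norm $s=\eps^{M_0+1}$. Some coordinate $\zeta_i$ has then swept $[0,s]$ or $[-s,0]$, and the maximum of $|\pi_i|$ on that interval is at least $cs^\mu$. By \eqref{eq.poly}, some point of the path satisfies
\[
\|\Psi(z+\zeta)-\Psi(z)\|\geq c\,\eps^{M_0}s^\mu-s^{\mu+1}\geq2s^{\mu+1},
\]
provided $\eps_*$ is small. The lemma follows with $M_1=(M_0+1)(\mu+1)$.
\end{proof}

\begin{proposition}
\label{prop.barrier}
There are $\eps_*>0$ and an integer $M\geq1$, depending only on the game, with the following property. If $0<\eps\leq\eps_*$ and $\eps\leq T\leq1$, then every continuous path $[0,1]\to\strat$ of diameter at least $\eps$ contains a point at which $D_T\geq\eps^M$.
\end{proposition}

\begin{proof}
Choose $M_1$ so that Lemma \ref{lem.score} holds for all restrictions of the game, and take $\eps_*$ sufficiently small. Let $L=2M_1+1$ and $\eta_j=\eps^{L^j}$. Let $\nu_j$ be the largest number of coordinates of size at least $\eta_j$ at a point of the path. The $\nu_j$ are nondecreasing and at most $A$, so $\nu_j=\nu_{j+1}$ for some $j\leq A$. Put $\eta=\eta_j$ and choose a point $x$ of the path attaining $\nu_j$. Call $a$ \emph{large} if $x_a\geq\eta$. Every player has a large action.

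Follow the path from $x$, in a suitable direction, until it first reaches distance $\eta/2$ from $x$. At every point $y$ of this subpath, the large coordinates are at least $\eta/2\geq\eta^L$. Since $\nu_{j+1}=\nu_j$, all the other coordinates are less than $\eta^L$. Delete them and renormalize. This gives an interior profile $\bar y$ of the restriction to the large actions, with $\|\bar y-y\|\leq C\eta^L$.

Along the subpath, $\bar y$ moves by at least $\eta/4$. Since $Q$ is Lipschitz, $Q^{-1}(\bar y)$ moves by at least $\eta^2$. By Lemma \ref{lem.score}, there are a point $y$ and two large actions $\alpha,\beta$ of one player $k$ with $|w_{k\alpha}(\bar y)-w_{k\beta}(\bar y)|\geq\eta^{2M_1}$. Renormalization preserves $y_{k\alpha}/y_{k\beta}$, so
\[
|w_{k\alpha}(y)-w_{k\beta}(y)|\geq\eta^{2M_1}-C\eta^L\geq\tfrac12\eta^{2M_1}.
\]
By \eqref{eq.D}, $D_T(y)\geq\eta^{4M_1+2}/16\geq\eps^M$ with $M=(4M_1+3)L^A$.
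\end{proof}

\section{Convergence of the learning algorithm}
\label{sec.learning}

From now on the game is a potential game.

\subsection{Constant discounting}

\begin{theorem}
\label{thm.constant}
Let $\kappa=0$ and $T_n=T>0$, and assume \textup{(A1)}. Then $X(n)$ converges almost surely to a single logit equilibrium with rationality level $1/T$.
\end{theorem}

\begin{proof}
Since $F_T$ is bounded, taking expectations in \eqref{eq.energy} shows that $\sum_n\gamma_nD(n)<\infty$ almost surely. If $D(n)\geq2\eta$, then \eqref{eq.basic} and H\"older continuity keep $D$ above $\eta$ over a stretch of steps of total size at least $c\eta^2$. This can happen only finitely often, so $D(n)\to0$.

By \eqref{eq.ratio}, a coordinate smaller than $e^{-1/T}/A$ does not decrease, and no coordinate loses more than half its value in one step. Thus $X(n)$ stays away from the boundary of $\strat$, and its limit points are logit equilibria. There are finitely many of these by Theorem \ref{thm.finite}. Since $X(n+1)-X(n)\to0$, there is only one limit point.
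\end{proof}

\subsection{Vanishing discounting}
When $T_n$ varies, the free energy changes under the players' feet, and its convergence no longer prevents infinitely many transitions between rest points. We rule these out by showing that the approximate rest points lie on finitely many branches, whose free energies are ordered in a fixed way for small $T$.

\begin{theorem}
\label{thm.point}
For every potential game and each $\kappa\in\{0,1\}$, there is a finite set $\mathcal Q\subseteq\{D_0=0\}$ such that, under \textup{(A2)} and \textup{(A3)}, $X(n)$ converges almost surely to a point of $\mathcal Q$.
\end{theorem}

\begin{proof}
\emph{Step 1: the energy balance.}
Let $\delta=\min\{r,1-r\}/3$, and sum \eqref{eq.energy} from $n$ to $m-1$, where $n\leq m\leq n+n^{r+\delta}$. The error terms contribute at most $n^{-2\delta+o(1)}$. By Azuma's inequality, the martingale exceeds $\frac12n^{-\delta/2}$ in absolute value with probability at most $2\exp(-n^{\delta-o(1)})$. By the Borel--Cantelli lemma, almost surely, for all large $n$ and all such $m$,
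\begin{equation}
\label{eq.balance}
\Big|F(m)-F(n)-\sum_{n\leq i<m}\gamma_iD(i)\Big|\leq n^{-\delta/2}.
\end{equation}
Also, $T_m-T_n$ is negligible. We fix a sample path on which \eqref{eq.balance} holds.

\emph{Step 2: the branches.}
With $M$ from Proposition \ref{prop.barrier}, let $p=3M+1$ and $L=2pM+1$. Apply cell decomposition to
\[
\{(T,x):0<T<T_0,\ x\in\strat,\ D_T(x)\leq T^L\}.
\]
After decreasing $T_0$, this set is a finite union of cells whose fibers $Z_j(T)$ are nonempty and path-connected for every $T\in(0,T_0)$. Proposition \ref{prop.barrier}, with $\eps=T^{2p}$, shows that each $Z_j(T)$ has diameter at most $T^{2p}$.

Choose definable functions $q_j(T)\in Z_j(T)$, and put $\phi_j(T)=F_T(q_j(T))$. Each $q_j$ has a limit at $0$, where $D_0$ vanishes. Let $\mathcal Q$ be the set of these limits. The definable function $T\phi_j'(T)$ also has a limit at $0$, which must be zero because $\phi_j$ is bounded. Hence $|\phi_j'(T)|\leq1/T$ for small $T$. Finally, write
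\[
j\preceq j'\quad\text{if}\quad\lim_{T\to0^+}\frac{\phi_{j'}(T)-\phi_j(T)}{T^p}>-\infty .
\]
The limit exists in $[-\infty,\infty]$, and $\preceq$ is a preorder on a finite set.

\emph{Step 3: the dissipation between slow times.}
Call $n$ \emph{slow} if $D(n)\leq T_n^L$. Give each large slow time a label $j$ such that $X(n)\in Z_j(T_n)$. For large $n$, the interval $(n,n+n^{r+\delta}]$ contains a slow time. Indeed, the sum in \eqref{eq.balance} would otherwise reach $n^{\delta-o(1)}$, whereas $F$ is bounded.

Let $n<m$ be consecutive large slow times, with labels $j$ and $j'$, and write $T=T_n$. H\"older continuity gives $F(n)=\phi_j(T)+O(T^p)$ and $F(m)=\phi_{j'}(T_m)+O(T^p)$. The derivative bound shows that $\phi_{j'}(T_m)-\phi_{j'}(T)$ is negligible. Thus \eqref{eq.balance} yields
\[
\phi_{j'}(T)-\phi_j(T)=\sum_{n\leq i<m}\gamma_iD(i)+O(T^p).
\]
The sum is nonnegative, so $j\preceq j'$ once $n$ is large. The labels are therefore eventually nondecreasing, and so they eventually stay in one equivalence class of $\preceq$. From then on the left-hand side is $O(T^p)$, and
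\begin{equation}
\label{eq.small}
\sum_{n\leq i<m}\gamma_iD(i)=O(T^{3M+1}).
\end{equation}

\emph{Step 4: conclusion.}
Suppose that the polygonal path through $X(n),\dots,X(m)$ has diameter at least $T$. By Proposition \ref{prop.barrier}, it contains a point where $D_T\geq T^M$. The steps and the variation of $T_i$ are negligible, so $D(i_0)\geq\frac34T^M$ for some $i_0\in[n,m]$. By \eqref{eq.basic} and H\"older continuity, $D(i)\geq\frac12T^M$ for all $i\in[i_0,m]$ such that $\sum_{i_0\leq l<i}\gamma_l\leq cT^{2M}$. The slow time $m$ cannot be one of these indices. Hence the sum in \eqref{eq.small} is at least $\frac c2T^{3M}$, which is impossible for large $n$.

So $X(n),\dots,X(m)$ all lie within $2T_n$ of $q_j(T_n)$. It follows that the distance from $X(i)$ to $\mathcal Q$ tends to zero as $i\to\infty$. Since $\mathcal Q$ is finite and the steps tend to zero, $X(i)$ converges.
\end{proof}

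\subsection{The threshold for Nash equilibrium}
The limit in Theorem \ref{thm.point} fails to be Nash only if a profitable action has been abandoned. The following condition is exactly what prevents this:
\begin{equation}
\label{eq.H}
\tag{H}
\sum_ne^{-b/T_n}=\infty\qquad\text{for every }b<1 .
\end{equation}

\begin{theorem}
\label{thm.threshold}
Let $\kappa\in\{0,1\}$, and assume \textup{(A2)} and \textup{(A3)}. If \eqref{eq.H} holds, then in every potential game $X(n)$ converges almost surely to a single Nash equilibrium. If \eqref{eq.H} fails, there is a one-player game with two actions in which $X(n)$ converges to the worse action with positive probability.
\end{theorem}

In particular, $T_n=c/\log(n+3)$ succeeds in all potential games if and only if $c\geq1$.

\begin{proof}
Assume \eqref{eq.H}, and let $q\in\mathcal Q$ not be Nash. Choose $k,\alpha$ and $\eta>0$ with $u_{k\alpha}(q)>u_k(q)+4\eta$. Since $D_0(q)=0$, we have $q_{k\alpha}=0$. Let $b=u_k(q)+3\eta<1$, and choose a neighborhood $O$ of $q$ on which $u_k\leq b-2\eta$ and $u_{k\alpha}\geq b$. Write $Y_n=X_{k\alpha}(n)$. By Theorem \ref{thm.point}, it suffices to show that, for each $n_0$, the event
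\[
E=\{X(n)\in O\text{ for all }n\geq n_0,\text{ and }Y_n\to0\}
\]
has probability zero.

\emph{Step 1: on $E$, almost surely, $Y_n\geq e^{-b/T_n}$ for large $n$.}
Let $\nu_{n+1}=\hat u_k(n+1)-u_k(X(n))$ and $\lambda_n=\eta/\sup_{i\geq n}\gamma_i\geq cn^r$. By Hoeffding's lemma, $\exp\big(\lambda_n\sum_{n\leq i<m}\gamma_i(\nu_{i+1}-\eta/4)\big)$ is a supermartingale in $m$. The maximal inequality and the Borel--Cantelli lemma show that, almost surely,
\begin{equation}
\label{eq.walk}
\sum_{n\leq i<m}\gamma_i(\nu_{i+1}-\eta/4)\leq1
\qquad\text{for all large }n\text{ and all }m>n .
\end{equation}
Put $H_n=\log(1/Y_n)-(b-\eta)/T_n$. By (A2) and (A3), $1/T_{n+1}-1/T_n=o(\gamma_n)$. For large $n$, \eqref{eq.basic} therefore gives $H_{n+1}-H_n\leq1$. If moreover $H_n\geq0$ and $X(n)\in O$, then \eqref{eq.ratio} gives
\[
H_{n+1}-H_n\leq\gamma_n\big(\hat u_k(n+1)-b+\eta+o(1)\big)\leq\gamma_n(\nu_{n+1}-\eta/2).
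\]
By \eqref{eq.walk}, every late excursion of $H_n$ in $[0,\infty)$ ends, and eventually $H_n\leq2$. The claim follows because $\eta/T_n\to\infty$.

\emph{Step 2: on $E$, almost surely, $\limsup_nn^rY_n>0$.}
If $X(n)\in O$, the conditional probability that player $k$ plays $\alpha$ and observes $\hat u_k\geq\eta$ is at least $(b-\eta)Y_n\geq\eta Y_n$. By Step 1, \eqref{eq.H} and the conditional Borel--Cantelli lemma, this happens infinitely often. Each time, \eqref{eq.ratio} gives $Y_{n+1}\geq\eta\gamma_n$.

\emph{Step 3: on $E$, almost surely, $n^rY_n\to0$.}
For large $i$ with $X(i)\in O$, the increment $\Delta Y=Y_{i+1}-Y_i$ has conditional mean at least $(2\eta-\eps_i)\gamma_iY_i\geq\eta\gamma_iY_i$. Let $\lambda=c'n^r$, with $c'>0$ small. For $i\geq n$, \eqref{eq.basic} then gives
\[
\ex[e^{-\lambda\Delta Y}\mid\filter_i]\leq1-\lambda\eta\gamma_iY_i+C\lambda^2\gamma_i^2Y_i\leq1 .
\]
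So $(e^{-\lambda Y_i})_{i\geq n}$, stopped when $X$ leaves $O$, is a supermartingale. It tends to $1$ on $E$, whence $\prob(E\mid\filter_n)\leq\exp(-c'n^rY_n)$. By L\'evy's zero--one law, the left-hand side tends to $1$ almost surely on $E$. This proves the claim, and Steps 2 and 3 together give $\prob(E)=0$.

\emph{Necessity.}
Suppose that $\sum_ne^{-b/T_n}<\infty$ for some $b\in(0,1)$. Consider one player with noiseless payoffs $1$ and $b'\in(b,1)$. As long as the better action has never been played, its probability follows a deterministic sequence $y_n\in(0,1)$. Put $H_n=\log(1/y_n)-b/T_n$. From \eqref{eq.ratio} and $\log(1+t)\leq t$,
\[
H_{n+1}\geq(1-\gamma_nT_n)H_n+\gamma_n\big(b'-b-o(1)\big).
\]
Since $\sum_n\gamma_n=\infty$, the sequence $H_n$ becomes and remains nonnegative. Hence $\sum_ny_n<\infty$. With probability $\prod_n(1-y_n)>0$, the better action is never played and its probability tends to zero.
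\end{proof}

\subsection{Selection of pure equilibria}
In this subsection we assume (A2) and (A3), and that $u_k>0$ on $\act$ for every $k$. Positivity guarantees that the random choice of actions generates enough noise. The players can always arrange it by replacing $\hat u_k$ with $(1+\hat u_k)/2$, which does not change the Nash equilibria.

Let $G(x)$ be the block diagonal matrix with blocks $\operatorname{diag}(x_k)-x_kx_k^\top$. It is positive semidefinite, with norm at most $1$. Put
\[
B_T(x)=G(x)\nabla^2P_T(x),
\qquad
\Sigma_T(x)=G(x)^{1/2}\,\nabla^2P_T(x)\,G(x)^{1/2}.
\]
These matrices have the same eigenvalues. Let $\sigma_T(x)$ be the largest.

We show that the process does not stay where $\sigma_T\geq2T$. Classical results on the avoidance of unstable points, such as Pemantle's \cite{Pemantle}, concern a fixed smooth vector field. Here the field moves, it is not Lipschitz at the boundary, and the instability may vanish in the limit. We first find time windows in which the process barely moves, and then compare two independent runs over such a window. A comparison of two runs near a saddle point also underlies the analysis of Jin et al.\ \cite{Jin}.

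For large $n$, set $\theta=n^{-2r/3}$ and
\[
m=\Big\lceil\frac{n^r(\log n)^2}{\min_{n\leq i\leq2n}T_i}\Big\rceil=n^{r+o(1)},
\qquad
\psi_a(x)=\log(x_a+\theta).
\]
Given $c_0>0$, let $\nbd(x)$ be the convex set of all $y\in\strat^\circ$ with $\|\psi(y)-\psi(x)\|\leq n^{-c_0}$.

\begin{lemma}
\label{lem.quiet}
There are $c_0>0$ and deterministic times $n'\in[n,3n/2]$ such that, with probability tending to $1$, the point $x=X(n')$ has the following properties:
\begin{enumerate}
\item[(i)] $|g_a(x)|\leq n^{-c_0}$ whenever $x_a\geq\theta$, where $g$ is evaluated at $T=T_{n'}$;
\item[(ii)] conditionally on $X(n')=x$, the process stays in $\nbd(x)$ during $[n',n'+m]$ with probability at least $1-n^{-c_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Summing \eqref{eq.energy} over $[n,2n)$ shows that the average of $\ex D(i)$ over this interval is at most $n^{r-1+o(1)}+Cn^{-r}$, which is negligible. We need the same conclusion for
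\[
R_T(x)=\sum_a\frac{x_a}{x_a+\theta}\,g_a^2,
\qquad R(i)=R_{T_i}(X(i)).
\]
Let $\tilde g_a=g_a+T\log x_a$. This is a polynomial in $(x,\sqrt T)$ plus $T\sum_\beta x_{k\beta}\log x_{k\beta}$, where $a=(k,\alpha)$. Define
\[
\Gamma_T(x)=\sum_a\Big[\tilde g_a(x)\psi_a(x)-T\int_0^{x_a}\frac{\log s}{s+\theta}\,ds\Big].
\]
Then $|\Gamma_T|\leq C(\log n)^2$, and $|\Gamma_{T_{i+1}}-\Gamma_{T_i}|\leq n^{-1+o(1)}$ for $i\in[n,2n)$. We have
\[
|\partial_{a'}\tilde g_a|\leq C(1+|\log x_{a'}|),
\qquad
\frac{s|\log s|}{s+\theta}\leq\log\frac1\theta\quad(0<s\leq1).
\]
Differentiating $\Gamma_T$ twice, we find that Lemma \ref{lem.taylor} applies with $K=C\theta^{-1}\log n$. By the Cauchy--Schwarz inequality, $|\nabla\tilde g_a\cdot f_T|\leq C\sqrt{D_T}$, and so
\[
\nabla\Gamma_T\cdot f_T=R_T+\sum\nolimits_a\psi_a\,\nabla\tilde g_a\cdot f_T=R_T+O\big(\sqrt{D_T}\log n\big).
\]
Summing over $[n,2n)$ and dividing by $n^{1-r}$ gives
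\[
\frac1n\sum_i\ex R(i)\leq n^{o(1)}\Big[n^{r-1}+n^{-r/3}+\Big(\frac1n\sum_i\ex D(i)\Big)^{1/2}\Big],
\]
which is negligible. By averaging, there is $n'\in[n,3n/2]$ for which
\[
\ex\Big[R(n')+\sum_{n'\leq i<n'+m}\gamma_iR(i)\Big]
\]
is negligible.

Now apply Lemma \ref{lem.taylor} to $\psi_a$, with $K=1/\theta$. The conditional mean of the increment of $\psi_a(X(i))$ is at most $\gamma_i\sqrt{R(i)}+C\gamma_i^2/\theta$ in absolute value. By \eqref{eq.basic}, its conditional variance is at most $C\gamma_i^2/\theta$. Over the window, $\sum_i\gamma_i=n^{o(1)}$ and $\sum_i\gamma_i^2/\theta=n^{-r/3+o(1)}$. The Cauchy--Schwarz and Doob inequalities therefore show that
\[
\ex\max_{n'\leq i\leq n'+m}\|\psi(X(i))-\psi(X(n'))\|
\]
is negligible. Since $g_a^2\leq2R_T$ when $x_a\geq\theta$, both assertions follow from Markov's inequality if $c_0$ is small enough.
\end{proof}

\begin{lemma}
\label{lem.noise}
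Let $v\in\R^A$ be a unit vector, and let $s=v^\top G(X(i))v$. Then
\[
\ex[(v\cdot\xi(i+1))^2\mid\filter_i]\geq cs^{N+2}.
\]
\end{lemma}

\begin{proof}
Work conditionally on $\filter_i$, and assume $s>0$. The variables $\bar v_k=v_{k\alpha_k(i+1)}-v_k\cdot X_k(i)$ are independent, centered and bounded by $2$, and their variances sum to $s$. The quantity to be estimated is the variance of $\sum_k\bar v_k\hat u_k$. It is at least the variance of its conditional mean given the actions, which is $\varphi=\sum_k\bar v_ku_k(\alpha(i+1))$.

Some $\bar v_k$ has variance at least $s/N$. Its positive part then has mean at least $s/(4N)$, so $\prob(\bar v_k\geq s/(8N))\geq s/(16N)$. Let $u_*>0$ be the smallest payoff, and let $\eta=u_*s/(16N^2)$. Each of the other variables is centered and bounded by $2$, so it is at least $-\eta$ with probability at least $\eta/(2+\eta)$. By independence, $\varphi\geq u_*s/(16N)$ with probability at least $cs^N$. The same holds for $-\varphi$, and the lemma follows.
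\end{proof}

\begin{proposition}
\label{prop.stable}
Almost surely, $\sigma_{T_n}(X(n))<2T_n$ for infinitely many $n$.
\end{proposition}

\begin{proof}
Let $x=X(n')$ satisfy (i) and (ii) of Lemma \ref{lem.quiet}. Write $T=T_{n'}$, $B=B_T(x)$ and $\sigma=\sigma_T(x)$. We show that $\sigma\geq2T$ is impossible for large $n$, uniformly in $x$ outside a null set. Then $\prob(\sigma_{T_{n'}}(X(n'))<2T_{n'})\to1$, which implies the proposition. Suppose, then, that $\lambda:=\sigma-T\geq T$. The time indices below range over the window $[n',n'+m]$.

\emph{Step 1: linearization.}
On $\strat^\circ$ we have $f_T(y)=G(y)(\nabla P_T(y)-T\log y)$. For $z$ tangent to $\strat$, differentiation gives
\[
(df_T(y)z)_{k\alpha}=\big((B_T(y)-T)z\big)_{k\alpha}+z_{k\alpha}g_{k\alpha}(y)-y_{k\alpha}\sum\nolimits_\beta z_{k\beta}g_{k\beta}(y).
\]
We use this formula with $T_i$ in place of $T$, and integrate it along the segment joining two points $y,y'\in\nbd(x)$. On this segment, $B_{T_i}-T_i$ differs negligibly from $B-T$.

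If $x_a\geq\theta$, then $\log y_a-\log x_a$ is negligible on $\nbd(x)$. By (i) and the H\"older continuity of $\tilde g_a$, the function $g_a$ is then negligible on the segment. If $x_a<\theta$, then the $a$-th coordinate is at most $2\theta$ on $\nbd(x)$. Its contribution to the last two terms is at most $C\int_0^{2\theta}(1+|\log s|)\,ds$. Thus, for some $c_1>0$,
\begin{equation}
\label{eq.linear}
\big|f_{T_i}(y)-f_{T_i}(y')-(B-T)(y-y')\big|\leq n^{-c_1}|y-y'|+C\theta\log n .
\end{equation}

Put $\pi_i=\prod_{n'\leq l<i}(1+\gamma_l\lambda)$. For $j<i$, consider the polynomial $h(s)=\prod_{j<l<i}(1+\gamma_l(s-T))$, and let $h_1(s)=(h(s)-h(0))/s$. With $G$, $\Sigma_T$ and $\nabla^2P_T$ evaluated at $x$, we have
\[
h(B)=h(0)I+G^{1/2}h_1(\Sigma_T)G^{1/2}\nabla^2P_T .
\]
The spectrum of the symmetric matrix $\Sigma_T$ lies in $[-C,\sigma]$. On that interval, $0\leq h\leq h(\sigma)$ and $0\leq h'\leq2h(\sigma)\sum_l\gamma_l$. Hence
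\begin{equation}
\label{eq.propagator}
\Big|\prod_{j<l<i}\big(I+\gamma_l(B-T)\big)\Big|\leq n^{o(1)}\,\frac{\pi_i}{\pi_{j+1}} .
\end{equation}

\emph{Step 2: two independent runs.}
Let $X$ and $X'$ be independent samples of the path over the window, conditioned on $X(n')=x$. By the tower property, each satisfies \eqref{eq.SA} and the bound of Lemma \ref{lem.noise} with respect to its own filtration. Let $\chi$ be the indicator that both runs stay in $\nbd(x)$. By (ii), $\prob(\chi=0)$ is negligible. The difference $z_i=X(i)-X'(i)$ satisfies $z_{n'}=0$ and
\[
z_{i+1}=\big(I+\gamma_i(B-T)\big)z_i+\gamma_i\big(\xi(i+1)-\xi'(i+1)+e_i\big),
\]
where $\chi|e_i|\leq n^{-c_1}\chi|z_i|+C\theta\log n$ by \eqref{eq.linear}.

Let $\rho=\max_i\|\chi z_i\|_{L^2}/\pi_i$. We solve the recursion by variation of constants and use \eqref{eq.propagator}, together with the orthogonality of martingale differences. Since $\sum_i\gamma_i^2=n^{-r+o(1)}$, this gives
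\[
\rho\leq n^{o(1)}\big(n^{-r/2}+n^{-c_1}\rho+\theta\big),
\qquad\text{and hence}\qquad
\rho\leq n^{-r/2+o(1)} .
\]

Let $v$ be a unit vector with $v^\top B=\sigma v^\top$. Then
\[
\frac{v\cdot z_{n'+m}}{\pi_{n'+m}}=W+\sum_i\frac{\gamma_i\,v\cdot e_i}{\pi_{i+1}},
\qquad
W=\sum_i\frac{\gamma_i\,v\cdot(\xi(i+1)-\xi'(i+1))}{\pi_{i+1}} .
\]
The choice of $m$ gives $\pi_{n'+m}\geq\exp(c(\log n)^2)$, so the left-hand side is smaller than every power of $1/n$. The bound on $\rho$ and the identity $\theta=n^{-r/2}n^{-r/6}$ now show that $n^{r/2}\|\chi W\|_{L^2}$ is negligible. Burkholder's inequality gives $\|W\|_{L^4}\leq n^{-r/2+o(1)}$, so by H\"older's inequality $n^{r/2}\|(1-\chi)W\|_{L^2}$ is negligible too. Therefore
\begin{equation}
\label{eq.W}
n^r\,\ex W^2\text{ is negligible.}
\end{equation}

\emph{Step 3: a lower bound for the noise.}
Since $\nabla^2P_T(x)G(x)v=\sigma v$, we have $\sigma\leq C(v^\top G(x)v)^{1/2}$. Thus $v^\top G(y)v\geq cT^2$ for all $y\in\nbd(x)$. By (ii) and Lemma \ref{lem.noise}, $\ex(v\cdot\xi(i+1))^2\geq cT^{2N+4}=n^{-o(1)}$ throughout the window. During the first $\lceil n^r\rceil$ steps, $\pi_{i+1}\leq C$. These steps alone give $\ex W^2\geq n^{-r-o(1)}$, which contradicts \eqref{eq.W}.
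\end{proof}

The last ingredient is that the Hessian of a multilinear function has zero diagonal blocks. A trace argument based on this fact was used by Kleinberg, Piliouras and Tardos \cite{KPT} for the replicator dynamics.

\begin{theorem}
\label{thm.pure}
Consider a finite potential game with payoffs in $(0,1]$, and assume \textup{(A2)}, \textup{(A3)} and \eqref{eq.H}.
\begin{enumerate}
\item If $\kappa=1$, then $X(n)$ converges almost surely to a pure Nash equilibrium.
\item If $\kappa=0$, then $X(n)$ converges almost surely to a Nash equilibrium at which the Hessian of $U$, restricted to the face spanned by the equilibrium's support, vanishes. For all potentials $U\in\R^{\act}$ outside a Lebesgue null set, this equilibrium is strict.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm.threshold}, $X(n)$ converges to a Nash equilibrium $q$. Since $G$ is block diagonal and $\nabla^2U$ has zero diagonal blocks,
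\[
\kappa\sqrt T\sum\nolimits_k(1-|x_k|^2)=\operatorname{tr}\Sigma_T(x)\leq A\,\sigma_T(x).
\]
If $\kappa=1$, Proposition \ref{prop.stable} gives $\sum_k(1-|X_k(n)|^2)\leq2A\sqrt{T_n}$ infinitely often. Hence $|q_k|=1$ for every $k$, so $q$ is pure.

If $\kappa=0$, the same proposition gives $\sigma_0(q)\leq0$. The symmetric matrix $\Sigma_0(q)$ is then negative semidefinite with trace zero, so it vanishes. The range of $G(q)$ is the tangent space of the face spanned by the support of $q$. This proves the assertion about the Hessian.

If $q$ is not pure, it is therefore a degenerate critical point of $U$ on the relative interior of a face of positive dimension. For a fixed face, the potentials having such a point form a semialgebraic set. By Sard's theorem, for each $U$, the potential $U+\sum_ac_ax_a$ lies outside this set for almost every $(c_a)\in\R^A$. By Fubini's theorem, the set is null. Finally, almost every $U$ takes distinct values at distinct pure profiles, and then every pure Nash equilibrium is strict.
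\end{proof}

\subsection{Discussion}
We close with the scope of these results.

\begin{itemize}
\item Theorem \ref{thm.finite} turns any statement of convergence to a connected set of logit equilibria into convergence to a point. With the Gibbs penalty, this applies to the score-based algorithm of \cite[Theorem 4.2]{CGM} and to the asynchronous algorithm with delays of \cite[Proposition 4.6]{CGM}.

\item Theorems \ref{thm.threshold} and \ref{thm.pure} require no knowledge of the game beyond the normalization of the payoffs and a bound on the number of actions. For example, one may take $T_n=1/\log(n+3)$ and $\gamma_n=(n+1)^{-r}/(4+2\log A)$, with any $r\in(0,1)$.

\item The results for vanishing discounting are proved for synchronous updates and $r<1$, and they give no rate of convergence. We have also treated only the Gibbs penalty. For the other penalties of \cite{CGM}, Remark \ref{rem.kernels} shows that point convergence cannot in general be deduced from finiteness, and we do not settle that case.
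\end{itemize}

\end{document}
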